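\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Hb{\mathbb{H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathcal{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\cc{\mathfrak{c}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NCM}{NCM}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{corollary}[equation]{Corollary}
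\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{question}{Question}

\begin{document}

\title{Galois Orbits of Newforms and the Generalised Maeda Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{newform, Galois orbit, Maeda's conjecture, modular Jacobian}
\subjclass[2020]{11F11 (primary); 11F70, 11G18 (secondary)}

\begin{abstract}
We construct infinitely many levels $N$ at which, in every even weight $k$, the newforms without complex multiplication fall into at least $N^{1/2-o(1)}$ Galois orbits, whereas the generalised Maeda conjecture of Dieulefait and Tsaknias predicts $N^{o(1)}$. At these levels every coefficient field has degree at most $kN^{1/2+o(1)}$, so that every simple factor of $J_0(N)$ has dimension at most $N^{1/2+o(1)}$. We also settle two problems left open by Dieulefait, Pacetti, and Tsaknias: we find the invariant responsible for the extra orbits at level $256$, and we prove a strengthening of their lower bound for the number of orbits at every level.
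\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results}

All newforms in this article are holomorphic and normalised, of even weight $k \geq 2$ and trivial character. The group $\Aut(\C)$ permutes the newforms of weight $k$ and level $N$ through its action on Fourier coefficients, and the size of the orbit of $f$ is the degree of the coefficient field $\Q(f)$. We write $\NCM(N,k)$ for the number of orbits consisting of newforms without complex multiplication (CM).

Maeda's conjecture implies that $\NCM(1,k) = 1$ for all $k \geq 16$. On the basis of extensive computations, Tsaknias \cite{Tsa} proposed an extension to higher levels. Dieulefait and Tsaknias \cite{DT} completed it with a formula at every prime power, of which we quote one case. Here $d(n)$ is the number of divisors of $n$.

\begin{conjecture}[Generalised Maeda Conjecture \cite{Tsa,DT}]\label{DTconj}
For each $N$, the quantity $\NCM(N,k)$ takes a constant value $\NCM(N)$ for all large $k$. The function $\NCM(N)$ is multiplicative, and for every odd prime $p$,
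\begin{equation}\label{DTvalue}
\NCM(p^2) = d(p-1) + d(p+1) - 1.
\end{equation}
\end{conjecture}

For squarefree $N$, the predicted orbits are accounted for by Atkin--Lehner signs. Other levels were studied by Dieulefait, Pacetti, and Tsaknias \cite{DPT}, who used inertial types together with these signs to bound $\NCM(N,k)$ from below when $N$ is a prime power or is squarefree. They left the bound for general $N$ open, and gave a reason to doubt multiplicativity. Moreover, their invariants account for only $10$ orbits at level $256$, where computations show $12$, and they posed the problem of finding the invariant that is missing.

\begin{question}
Which local invariants separate the Galois orbits of newforms of non-squarefree level, and how many orbits can they force?
\end{question}

We show that the answer can be a power of the level.

\begin{theorem}\label{mainthm}
There is an absolute constant $\delta > 0$ such that for all sufficiently large $X$, at least $X^{\delta}$ squares $N \leq X$ have both of the following properties for every even $k \geq 2$.
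\begin{enumerate}
\item We have that $\NCM(N,k) \geq N^{1/2 - 1/\log\log N}$.
\item Every newform $f$ of weight $k$ and level dividing $N$ satisfies
\[[\Q(f) : \Q] \leq k N^{1/2} \exp\left((\log N)^{1-\delta}\right).\]
\end{enumerate}
At these levels, the value of $\NCM(N)$ predicted by Conjecture \ref{DTconj} is $N^{o(1)}$.
\end{theorem}

In particular, Conjecture \ref{DTconj} fails by a factor of $N^{1/2-o(1)}$. The second part shows that $J_0(N)$ can split into abelian varieties whose dimensions are all at most about the square root of its own. Our next result accounts for the computations at level $256$.

\begin{theorem}\label{dyadicthm}
There is an absolute constant $k_0$ such that $\NCM(2^n,k) \geq 12$ for all even $n \geq 8$ and all even $k \geq k_0$.
\end{theorem}

The missing invariant is a sign. It is defined when the local parameter of $f$ at $2$ is induced from a character $\theta$ of $\Q_2(i)^{\times}$, and it is
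\[\frac{\theta(1+i) + \theta(1+i)^{-1}}{\sqrt{2}} \in \{\pm 1\}.\]

\subsection{Method of Proof}

Call two infinite-dimensional irreducible smooth representations of $\PGL_2(\Q_p)$ \emph{equivalent} if they are isomorphic, or if they are principal series representations $\chi \boxplus \chi^{-1}$ and $\chi' \boxplus \chi'^{-1}$ with $\chi' = \chi^{\pm 1}$ on $\Z_p^{\times}$. We refer to the equivalence classes as \emph{local classes}. Thus a special or supercuspidal representation forms a class on its own, and is not identified with its twist by the unramified quadratic character unless the two are isomorphic.

Let $\CC(p^e)$ be the finite set of local classes of conductor $p^e$, and set
\[\CC(N) = \prod_{p^e \parallel N} \CC(p^e), \qquad \Lambda(N) = \# \left(\CC(N) / \Aut(\C)\right),\]
where $\Aut(\C)$ acts diagonally. The local components of a newform of level $N$ determine an element of $\CC(N)$, compatibly with the Galois action.

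\begin{theorem}\label{alllevelsthm}
There is an absolute constant $C$ such that for every $N \geq 1$ and every even $k \geq C (N/\varphi(N))^4$,
\[\NCM(N,k) \geq \Lambda(N) \geq \prod_{p^e \parallel N} \Lambda(p^e).\]
\end{theorem}

In Section \ref{backgroundsect}, we detect each local class by representations of compact open subgroups. We bound the number of CM newforms with given local classes in Section \ref{CMsect}, and count all such newforms in Section \ref{dimensionsect}; together, these yield Theorem \ref{alllevelsthm}. Theorem \ref{dyadicthm} then reduces to the local inequality $\Lambda(2^n) \geq 12$, which is the subject of Section \ref{dyadicsect}.

Theorem \ref{mainthm} comes from the gap in the second inequality of Theorem \ref{alllevelsthm}. For odd $p$, there are $p+1$ classes of conductor $p^2$, all defined over the field of $(p^2-1)$-th roots of unity. When many primes divide the level, the numbers of classes multiply, while the cyclotomic fields may overlap almost entirely. For odd squarefree $M$, we put
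\[L(M) = \operatorname{lcm}\{p^2 - 1 : p \mid M\}.\]
The following is also proved in Section \ref{dimensionsect}.

\begin{theorem}\label{squarethm}
Let $M$ be squarefree, coprime to $6$, and divisible by a prime greater than $13$, and let $k \geq 2$ be even. Then
\begin{equation}\label{squarelower}
\NCM(M^2,k) \geq \frac{1}{L(M)} \prod_{p \mid M} \frac{p-3}{2},
\end{equation}
and every newform $f$ of weight $k$ and level dividing $M^2$ satisfies
\begin{equation}\label{squareupper}
[\Q(f):\Q] \ll k L(M) \prod_{p \mid M} (p+1).
\end{equation}
\end{theorem}

Here and throughout, implied constants are absolute. To make $L(M)$ small, we use an argument that goes back to Erd\H{o}s \cite{Erd}.

\begin{lemma}\label{sievelemma}
There is a constant $0 < \eta \leq 1/4$ such that for all large $z$, at least $z/(4 \log z)$ primes $p \in (z/2,z]$ have the property that no prime factor of $p^2-1$ exceeds $z^{1-\eta}$.
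\end{lemma}

\begin{proof}
A prime $p \leq z$ without this property has the form $a\ell \pm 1$ with $a \leq 2z^{\eta}$ and $\ell \leq 2z/a$ prime. By the upper bound sieve \cite[Theorem 3.12]{HR}, the number of primes $\ell \leq y$ for which $a\ell \pm 1$ is prime is $\ll a y / (\varphi(a) (\log y)^2)$, uniformly in $a$. As $2z/a \geq z^{3/4}$, the number of such $p$ is
\[\ll \frac{z}{(\log z)^2} \sum_{a \leq 2z^{\eta}} \frac{1}{\varphi(a)} \ll \frac{z (1 + \eta \log z)}{(\log z)^2}.\]
For small enough $\eta$, the prime number theorem gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $z = (\log X)^{1+\eta}$ and $r = \lfloor \log X / (2 \log z) \rfloor$, and let $P$ be the set of primes in Lemma \ref{sievelemma}. Take $N = M^2$, where $M$ is a product of $r$ distinct elements of $P$. For large $X$, we have that $X^{1/2} \leq N \leq X$, and the number of such $N$ is
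\[\binom{\# P}{r} \geq \left(\frac{\# P}{r}\right)^r \geq \left(\frac{(\log X)^{\eta}}{2}\right)^r \geq X^{\eta/4}.\]
Each prime power dividing $L(M)$ is at most $z^2$, and each prime dividing it is at most $z^{1-\eta}$. By Chebyshev's bound,
\begin{equation}\label{Lbound}
\log L(M) \ll z^{1-\eta} \ll (\log N)^{1-\eta^2}.
\end{equation}
Since $r/z \to 0$, both $\prod_{p \mid M} (p-3)$ and $\prod_{p \mid M} (p+1)$ are asymptotic to $M$. Moreover,
\[r \leq \frac{\log N}{2 \log (z/2)} \leq \frac{\log N}{2 \log\log N}.\]
Both properties now follow from Theorem \ref{squarethm}, with $\delta = \eta^2/2$. Finally, the right-hand side of \eqref{DTvalue} is $p^{o(1)}$ and each $p \mid M$ exceeds $z/2$, so the product of these values is $N^{o(1)}$.
\end{proof}

\subsection{The Results of Dieulefait, Pacetti, and Tsaknias}

The invariant of a newform at $p$ used in \cite{DPT} is a pair, consisting of the Galois orbit of its inertial type and the Atkin--Lehner sign of a minimal twist. Let $\operatorname{LO}(p^e)$ be the number of pairs of conductor $p^e$ that can occur.

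\begin{proposition}[Dieulefait--Pacetti--Tsaknias \cite{DPT}]
If $N$ is a prime power or is squarefree, then $\NCM(N,k) \geq \prod_{p^e \parallel N} \operatorname{LO}(p^e)$ for all sufficiently large even $k$.
\end{proposition}

The inertial type and the signs of all quadratic twists are constant on a local class, so $\Lambda(p^e) \geq \operatorname{LO}(p^e)$. Theorem \ref{alllevelsthm} therefore removes the restriction on $N$ and gives a range of $k$ that is uniform in $N$. It is asked in \cite{DPT} whether their bound is eventually an equality. Since $\operatorname{LO}(2^n) = 10$ for even $n \geq 8$, Theorem \ref{dyadicthm} shows that it is not, at infinitely many prime power levels. The analogous counting problem for quadratic characters is studied in \cite{BDDMM}.

The observation that types at different primes cannot always be conjugated independently is made in \cite{DPT}, and is the reason that those authors doubted multiplicativity. What Theorem \ref{mainthm} adds is the size of this effect, which is the largest that local classes permit (see Proposition \ref{maxorderprop}), and the upper bound for coefficient fields. The existence of newforms with prescribed inertial types is due to Weinstein \cite{Wei}, whose method we follow in Section \ref{dimensionsect}. For fixed $N$, the main term in that section is also an instance of the Plancherel density theorem of Shin \cite{Shin}.

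We prove no upper bound for $\NCM(N,k)$. In particular, we do not decide whether it is eventually constant in $k$. Section \ref{multsect} explains what remains of multiplicativity if \eqref{DTvalue} is abandoned.

\section{Background on Local Representations}\label{backgroundsect}

\subsection{Definitions and the Galois Action}

Our reference for the local theory is \cite{BH}. Let $K_p = \PGL_2(\Z_p)$, and give $\PGL_2(\Q_p)$ the Haar measure for which $\vol K_p = 1$. Let $K_0(p^e) \subset K_p$ be the subgroup of matrices that are upper triangular modulo $p^e$. The normaliser $K_p'$ of $K_0(p)$ contains it with index $2$, so that $\vol K_p' = 2/(p+1)$. We write $c(\cdot)$ for the conductor exponent of a character or a representation. A character of $\Q_p^{\times}$ is viewed as a character of $\GL_2(\Q_p)$ via the determinant.

The space $\mathcal{A}_k$ of ad\`{e}lic holomorphic cusp forms of weight $k$ on $\PGL_2$ decomposes under the finite ad\`{e}lic points as
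\[\mathcal{A}_k = \bigoplus_f \bigotimes_p \pi_{f,p},\]
where $f$ runs over the newforms of weight $k$ and all levels. Each $\pi_{f,p}$ is infinite-dimensional, and the level of $f$ is $\prod_p p^{c(\pi_{f,p})}$.

For $\sigma \in \Aut(\C)$, let $\pi^{\sigma}$ denote the representation obtained from $\pi$ by extending scalars along $\sigma$. We use two standard facts. The first is the rationality theorem \cite{Wal}, which states that
\begin{equation}\label{rationality}
\pi_{f^{\sigma},p} \cong (\pi_{f,p})^{\sigma}.
\end{equation}
The second \cite[\S 7]{Hen} is that if $\pi$ is supercuspidal with Langlands parameter $\phi$, then $\pi^{\sigma}$ has parameter
\begin{equation}\label{parameteraction}
\phi^{\sigma} \otimes \epsilon_{\sigma}, \qquad \epsilon_{\sigma}(x) = \frac{\sigma(|x|_p^{1/2})}{|x|_p^{1/2}}.
\end{equation}
The character $\epsilon_{\sigma}$ is unramified, and $\epsilon_{\sigma}(p) = \sigma(\sqrt{p})/\sqrt{p}$.

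\subsection{Detecting a Local Class}\label{detectsect}

For each local class $\cc_p$, we shall give compact open subgroups $J_j$, finite-dimensional smooth representations $\rho_j$ of $J_j$, and signs $s_j$, such that for every infinite-dimensional irreducible $\pi$,
\begin{equation}\label{detect}
\sum_j s_j \dim \Hom_{J_j}(\rho_j,\pi) = \begin{cases} 1 & \text{if $\pi \in \cc_p$,} \\ 0 & \text{otherwise.} \end{cases}
\end{equation}
With these choices, we define
\[\mu(\cc_p) = \sum_j s_j \frac{\dim \rho_j}{\vol J_j}, \qquad \mu^{\ast}(\cc_p) = \sum_j \frac{\dim \rho_j}{\vol J_j}.\]
For $\cc = (\cc_p) \in \CC(N)$, we let $\mu(\cc)$ and $\mu^{\ast}(\cc)$ be the products of these over $p \mid N$.

\subsubsection{Principal Series Classes}

Let $\cc_p$ be the class of $\chi \boxplus \chi^{-1}$, and let $e = c(\chi^2)$. We take the single group $J = K_0(p^e)$ with the character
\[\rho\begin{pmatrix} a & b \\ c & d \end{pmatrix} = \chi(ad - bc) \chi(d)^{-2},\]
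where the last factor is omitted if $e = 0$. The twist $\pi' = \pi \otimes \chi^{-1}$ has central character $\chi^{-2}$, so Casselman's newvector theorem \cite{Cas} gives
\[\dim \Hom_J(\rho,\pi) = \max\{0, e + 1 - c(\pi')\}.\]
The conductor exponent of an infinite-dimensional irreducible representation of $\GL_2(\Q_p)$ is at least that of its central character, with equality exactly for principal series having an unramified inducing character. This proves \eqref{detect}. We have that $\mu(\cc_p) = \mu^{\ast}(\cc_p) = [K_p : K_0(p^e)]$.

When $e = 0$, we call $\cc_p$ \emph{scalar}, because inertia acts by scalars in the parameter of each of its members.

\subsubsection{Special Classes}

Let $\cc_p = \{\chi \St\}$ with $\chi^2 = 1$, and let $\sgn$ be the nontrivial character of $K_p'/K_0(p)$. The infinite-dimensional irreducible representations of $\PGL_2(\Q_p)$ with nonzero $K_0(p)$-fixed vectors are $\St$, its unramified quadratic twist, and the unramified principal series. The group $K_p'$ acts on these fixed vectors by $\sgn$, by $1$, and by $1 \oplus \sgn$ respectively. Hence
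\[\dim \Hom_{K_p'}(\chi \sgn, \pi) - \dim \Hom_{K_p}(\chi,\pi)\]
is the indicator function of $\cc_p$. This gives $\mu(\cc_p) = (p-1)/2$ and $\mu^{\ast}(\cc_p) = (p+3)/2$.

\subsubsection{Supercuspidal Classes}

Every supercuspidal representation is compactly induced from an irreducible representation $\rho$ of $J = K_p$ or $J = K_p'$ \cite[\S 15]{BH}. By Frobenius reciprocity, the single pair $(J,\rho)$ satisfies \eqref{detect}.

If $J = K_p'$, then $\mu(\cc_p) \geq (p+1)/2$. If $J = K_p$, then $\rho$ does not factor through the determinant, so it contains a nontrivial character of the upper triangular unipotent subgroup. The orbit of this character under the diagonal subgroup has at least $p-1$ elements, whence $\mu(\cc_p) \geq p-1$.

\medskip

From the three cases, we conclude that
\begin{equation}\label{mulower}
\mu(\cc_p) = 1 \text{ if $\cc_p$ is scalar}, \qquad \mu(\cc_p) \geq \frac{p-1}{2} \text{ otherwise},
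\end{equation}
and that for every $\cc \in \CC(N)$,
\begin{equation}\label{muratio}
\frac{\mu^{\ast}(\cc)}{\mu(\cc)} \leq \prod_{p \mid N} \frac{p+3}{p-1} \leq \left(\frac{N}{\varphi(N)}\right)^4.
\end{equation}
Each $\rho_j$ has finite image, so $\Aut(\C)$ acts on local classes through its action on roots of unity.

\subsection{Classes of Conductor Dividing $p^2$}\label{tamesect}

Let $p$ be odd. There is one unramified class, and there are two classes of conductor $p$, both special. The classes of conductor $p^2$ are as follows; compare \cite[Sections 2.3 and 5]{Hum}.
\begin{itemize}
\item The principal series classes are indexed by pairs $\{\chi,\chi^{-1}\}$ of nontrivial characters of $\F_p^{\times}$.
\item There are two special classes, the twists of $\St$ by the two ramified quadratic characters.
\item The supercuspidal classes are indexed by pairs $\{\theta,\theta^{-1}\}$ of characters of the cyclic group $\F_{p^2}^{\times}/\F_p^{\times}$ of order $p+1$, with $\theta^2 \neq 1$.
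\end{itemize}
The Galois action fixes the special classes and acts on the others through the values of $\chi$ and $\theta$. It therefore factors through $(\Z/(p^2-1)\Z)^{\times}$.

The supercuspidal representation $\pi_{\theta}$ is induced from the inflation to $K_p$ of the cuspidal representation $\tau_{\theta}$ of $\PGL_2(\F_p)$. The latter has dimension $p-1$ and no nonzero vector fixed by the unipotent subgroup. Its character is real, and is at most $2$ in absolute value away from the identity. In particular, every class of conductor dividing $p^2$ satisfies $\mu^{\ast}(\cc_p) \leq p+1$.

\begin{lemma}\label{selftwistlemma}
If $\theta^4 \neq 1$ and $\omega$ is a ramified quadratic character of $\Q_p^{\times}$, then $\pi_{\theta} \otimes \omega \ncong \pi_{\theta}$.
\end{lemma}

\begin{proof}
The twist is $\pi_{\theta\theta_0}$, where $\theta_0$ is the quadratic character of $\F_{p^2}^{\times}/\F_p^{\times}$. An isomorphism would force $\theta\theta_0 = \theta^{-1}$, and hence $\theta^4 = 1$.
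\end{proof}

\section{Proof of Theorem \ref{dyadicthm}}\label{dyadicsect}

Since $N/\varphi(N) = 2$ for $N = 2^n$, Theorem \ref{dyadicthm} follows from Theorem \ref{alllevelsthm} and the next result.

\begin{proposition}\label{dyadicprop}
For every even $n \geq 8$, we have that $\Lambda(2^n) \geq 12$.
\end{proposition}

Let $E/\Q_2$ be a quadratic extension, with associated quadratic character $\omega_E$ and higher unit groups $U^j$. Let $\theta$ be a character of $E^{\times}$ whose restriction to $\Q_2^{\times}$ is $\omega_E$; this is the condition for the parameter induced from $\theta$ to have trivial determinant. Since $\theta$ is trivial on norms, its conjugate under $\Gal(E/\Q_2)$ is $\theta^{-1}$.

If $\theta^2 \neq 1$, we thus obtain a supercuspidal representation $\pi(E,\theta)$ of $\PGL_2(\Q_2)$, and $\pi(E,\theta) \cong \pi(E,\theta')$ if and only if $\theta' = \theta^{\pm 1}$. Its conductor exponent is $2c(\theta)$ for the unramified extension $E = \Q_2(\sqrt{-3})$, and $c(\theta) + 2$ for $E = \Q_2(i)$ or $\Q_2(\sqrt{3})$. By \eqref{parameteraction},
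\begin{equation}\label{thetaaction}
\pi(E,\theta)^{\sigma} \cong \pi(E,\theta_{\sigma}), \qquad \theta_{\sigma} = (\sigma \circ \theta) \cdot (\epsilon_{\sigma} \circ \Nm).
\end{equation}
In particular, if $v$ is a unit with $\theta(v) = \pm 1$, then this sign is unchanged both by inverting $\theta$ and by Galois conjugation.

\begin{lemma}\label{ramifiedlemma}
Let $E = \Q_2(\sqrt{D})$ with $D \in \{-1,3\}$, and let $m \geq 3$. There is a character $\theta$ of $E^{\times}$ extending $\omega_E$ with $c(\theta) = 2m$. Every such character satisfies
\[\theta(x + y\sqrt{D}) = -\omega_E(x) \quad \text{for all $x \in \Z_2^{\times}$ and $y \in 2^{m-1} \Z_2^{\times}$.}\]
\end{lemma}

\begin{proof}
On $\Z_2^{\times}$, the character $\omega_E$ is the nontrivial character modulo $4$. The group $\Q_2^{\times} \cap U^{2m-1} = 1 + 2^m \Z_2$ lies both in $U^{2m}$ and in the kernel of $\omega_E$. We may therefore glue $\omega_E$ to the nontrivial character of the two-element group $U^{2m-1}/U^{2m}$, and extend the result to $E^{\times}$.

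For the second claim, let $w = y/x$. As $1 + \sqrt{D}$ is a uniformiser,
\[(1+w)(1 + w\sqrt{D}) = 1 + w(1 + \sqrt{D}) + w^2 \sqrt{D}\]
lies in $U^{2m-1} \setminus U^{2m}$, where $\theta$ takes the value $-1$. Since $\omega_E(1+w) = 1$, we obtain $\theta(1 + w\sqrt{D}) = -1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dyadicprop}]
Write $n = 2m+2$ with $m \geq 3$. We exhibit four families of classes of conductor $2^n$.

\emph{Principal series: two orbits.} A character $\chi$ of $\Z_2^{\times}$ with $c(\chi) = m+1$ can take either sign at $-1$, and this sign is a Galois invariant of the class.

\emph{The field $E = \Q_2(\sqrt{-3})$: four orbits.} The quotient $U^m/U^{m+1}$ has order $4$, and the image of $1 + 2^m\Z_2$ in it has order $2$. So $\omega_E$ extends to a character $\theta$ with $c(\theta) = m+1$. We have that $\theta^2 \neq 1$, as $U^3$ consists of squares.

Let $\zeta$ be a primitive cube root of unity in $E$. Whether $\theta(\zeta) = 1$ is a Galois invariant, as is the sign $\theta(\sqrt{-3}) = \pm 1$. The group $E^{\times}/\Q_2^{\times} U^2$ has order $6$, and the classes of $\zeta$ and $\sqrt{-3} = 1 + 2\zeta$ in it have orders $3$ and $2$. Multiplying $\theta$ by the characters of this group preserves $c(\theta)$ and gives all four combinations of the invariants.

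\emph{The field $E = \Q_2(\sqrt{3})$: two orbits.} Take $\theta$ as in Lemma \ref{ramifiedlemma}. Then $\theta(\sqrt{3})^2 = \omega_E(3) = -1$, so that $\theta^2 \neq 1$. Let $u = 2 + \sqrt{3}$, so that $u^2 = 7 + 4\sqrt{3}$. By repeated squaring, $u^{2^{m-2}} = x + y\sqrt{3}$ with $y \in 2^{m-1}\Z_2^{\times}$, where $x \equiv 3 \pmod{4}$ if $m = 3$ and $x \equiv 1 \pmod{4}$ if $m \geq 4$. Set
\[v = u \quad \text{if $m = 3$}, \qquad v = u^{2^{m-3}}/\sqrt{3} \quad \text{if $m \geq 4$}.\]
Lemma \ref{ramifiedlemma} shows that $\theta(v)^2 = 1$ in both cases, so $\theta(v)$ is a Galois invariant. The class of $v$ in $E^{\times}/\Q_2^{\times} U^4$ has order exactly $2$. Multiplying $\theta$ by a suitable character of this group therefore changes the sign of $\theta(v)$ and preserves $c(\theta)$.

\emph{The field $E = \Q_2(i)$: four orbits.} Take $\theta$ as in Lemma \ref{ramifiedlemma}, and let $\xi = \theta(1+i)$. Since $2$ is a norm from $E$,
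\begin{equation}\label{eighthroot}
\xi^2 = \theta(i), \qquad \xi^4 = \omega_E(-1) = -1.
\end{equation}
So $\xi$ is a primitive eighth root of unity, and
\[s(\theta) = \frac{\xi + \xi^{-1}}{\sqrt{2}} \in \{\pm 1\}.\]
Clearly $s(\theta^{-1}) = s(\theta)$. As $\Nm(1+i) = 2$, the formula \eqref{thetaaction} gives
\[s(\theta_{\sigma}) = \frac{\sigma(\sqrt{2})}{\sqrt{2}} \cdot \frac{\sigma(\xi + \xi^{-1})}{\sqrt{2}} = \frac{\sigma(\sqrt{2})^2}{2} \, s(\theta) = s(\theta).\]
Hence $s(\theta)$ is a Galois invariant.

For a second invariant, let $u = 1 + 2i$, so that $u^2 = -3 + 4i$. By repeated squaring, $u^{2^{m-2}} = x + yi$ with $x \equiv 1 \pmod{4}$ and $y \in 2^{m-1}\Z_2^{\times}$. Lemma \ref{ramifiedlemma} and \eqref{eighthroot} then show that
\[t(\theta) = \theta\left(u^{2^{m-3}}/i\right) = \theta(u)^{2^{m-3}} \xi^{-2} \in \{\pm 1\}.\]

To see that all four pairs $(s,t)$ occur, let $\kappa(x)$ be the unique fourth root of unity congruent to $x/\overline{x}$ modulo $(1+i)^3$, regarded as a complex number. Then $\kappa$ is a character of $E^{\times}/\Q_2^{\times}U^3$ with $\kappa(1+i) = i$ and $\kappa(u) = 1$. Replacing $\theta$ by $\theta\kappa^j$ for $0 \leq j \leq 3$ preserves $c(\theta)$ and $\theta(u)$, while $\xi$ runs through the four primitive eighth roots of unity. The sign $t$ determines $\xi^2$, and $s$ then determines $\xi$. So the four pairs are distinct.

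It remains to check that the three supercuspidal families are disjoint. An irreducible parameter is induced from $E$ if and only if it is isomorphic to its twist by $\omega_E$. The product of our three characters $\omega_E$ is trivial, so a representation lying in two of the families is invariant under all three. It is then of the form $\pi(\Q_2(i),\theta)$, and is invariant under the unramified quadratic character $\omega$. As $\omega \circ \Nm \neq 1$, this forces $\theta \cdot (\omega \circ \Nm) = \theta^{-1}$, and hence $\theta^4 = 1$. This contradicts \eqref{eighthroot}. We have found $2 + 4 + 2 + 4 = 12$ orbits.
\end{proof}

The character $\kappa^2$ is the unramified quadratic character of $\Q_2(i)^{\times}$. So the two representations above with the same $t$ and opposite $s$ are unramified twists of one another. They have the same inertial type, and they have the same Atkin--Lehner sign because $n$ is even. This is why the invariants of \cite{DPT} see only two of the last four orbits.

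\section{Counting CM Newforms}\label{CMsect}

We say that a newform $f$ of level $N$ \emph{belongs to} $\cc \in \CC(N)$ if $\pi_{f,p} \in \cc_p$ for all $p \mid N$.

\begin{proposition}\label{CMprop}
For every $\cc \in \CC(N)$ and every even $k \geq 2$, the number of CM newforms of weight $k$ belonging to $\cc$ is $\ll \mu(\cc)$.
\end{proposition}

\begin{proof}
Let $S$ be the set of primes $p \mid N$ for which $\cc_p$ is not scalar. A CM newform of weight $k$ is induced from a unitary Hecke character $\psi$ of an imaginary quadratic field $F$, and we may take the archimedean component of $\psi$ to be $(z/|z|)^{k-1}$.

If $F$ is ramified at $p$, then an element of inertia at $p$ has trace zero in the induced parameter, and so $p \in S$. There are thus $\ll 2^{\# S}$ possible fields $F$. Each has discriminant at most $4 \prod_{p \in S} p$ in absolute value, and hence class number $\ll \prod_{p \in S} p^{2/3}$.

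Now fix $F$. The class $\cc_p$ determines the restriction of the parameter to inertia. It therefore determines the restriction of $\psi$ to $(\OO_F \otimes \Z_p)^{\times}$ up to conjugation by $\Gal(F/\Q)$. This leaves at most two possibilities if $p \in S$, and only one otherwise. Two Hecke characters that agree at infinity and on all local units differ by a character of the class group. The number of newforms is consequently
\[\ll \prod_{p \in S} 4p^{2/3} \ll \prod_{p \in S} \frac{p-1}{2} \leq \mu(\cc),\]
where the last step is \eqref{mulower}.
\end{proof}

\section{Dimension Formul\ae{} for Local Classes}\label{dimensionsect}

Let $J$ be a compact open subgroup of $\PGL_2(\A_f)$, and let $\rho$ be a finite-dimensional smooth representation of $J$. The quotient
\[\PGL_2(\Q)^{+} \backslash \left(\Hb \times \PGL_2(\A_f)/J\right)\]
is a finite disjoint union of orbifolds $\Gamma_i \backslash \Hb$. Their total area is $\pi/(3 \vol J)$, since for $J = \PGL_2(\widehat{\Z})$ we obtain $\PSL_2(\Z) \backslash \Hb$. Correspondingly,
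\begin{equation}\label{vectorvalued}
\Hom_J(\rho,\mathcal{A}_k) \cong \bigoplus_i S_k(\Gamma_i,\rho_i),
\end{equation}
where $S_k(\Gamma_i,\rho_i)$ is the space of vector-valued cusp forms for the pullback $\rho_i$ of the dual of $\rho$.

\begin{lemma}\label{RRlemma}
For every even $k \geq 2$,
\[\dim \Hom_J(\rho,\mathcal{A}_k) = \left(\frac{k-1}{12} + O(1)\right) \frac{\dim \rho}{\vol J}.\]
\end{lemma}

\begin{proof}
Let $A_i$ be the area of $\Gamma_i \backslash \Hb$, and let $b_i$ be its number of cusps and elliptic points. By the Riemann--Roch theorem,
\[\dim S_k(\Gamma_i,\rho_i) = \frac{(k-1) A_i}{4\pi} \dim \rho + O\left((b_i + 1) \dim \rho\right).\]
Indeed, each cusp or elliptic point contributes a sum of $\dim \rho$ bounded terms, and the additional term for $k = 2$ is at most $\dim \rho$. The Gauss--Bonnet formula gives $b_i \leq 4 + A_i/\pi$ and $A_i \geq \pi/21$, so that $b_i + 1 \ll A_i$. It remains to sum over $i$.
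\end{proof}

\begin{proposition}\label{countprop}
The number $n_k(\cc)$ of newforms of weight $k$ belonging to $\cc \in \CC(N)$ satisfies
\[n_k(\cc) = \frac{k-1}{12} \mu(\cc) + O\left(\mu^{\ast}(\cc)\right).\]
\end{proposition}

\begin{proof}
Take the product of the identities \eqref{detect} for $\pi_{f,p}$ over all $p$, using the trivial representation of $K_p$ when $p \nmid N$. Sum over all newforms $f$ of weight $k$, expand the product, and apply Lemma \ref{RRlemma} to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alllevelsthm}]
By Propositions \ref{CMprop} and \ref{countprop} together with \eqref{muratio}, the number of non-CM newforms of weight $k$ belonging to $\cc$ is
\[\mu(\cc) \left(\frac{k-1}{12} + O\left(\left(\frac{N}{\varphi(N)}\right)^4\right)\right).\]
If $C$ is large enough, this is positive for every $\cc \in \CC(N)$ in the stated range of $k$. The map from non-CM newforms to $\CC(N)$ is then surjective, and it is equivariant by \eqref{rationality}. This proves the first inequality. For the second, the set of diagonal orbits on $\CC(N)$ surjects onto the product of the sets of orbits on its factors.
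\end{proof}

To reach weight $2$ in Theorem \ref{squarethm}, we need an exact dimension formula in place of Lemma \ref{RRlemma}.

\begin{proof}[Proof of Theorem \ref{squarethm}]
By Section \ref{tamesect}, every Galois orbit in $\CC(N')$ with $N' \mid M^2$ has at most $L(M)$ elements. By the same section and Proposition \ref{countprop}, the number of newforms of weight $k$ belonging to any one element is $\ll k \prod_{p \mid M} (p+1)$. The conjugates of a newform all belong to elements of a single orbit, which proves \eqref{squareupper}.

For \eqref{squarelower}, choose for each $p \mid M$ a character $\theta_p$ of $\F_{p^2}^{\times}/\F_p^{\times}$ with $\theta_p^4 \neq 1$, and let $\cc = (\pi_{\theta_p})_{p \mid M}$. There are at least $\prod_{p \mid M} (p-3)/2$ such elements of $\CC(M^2)$. So it suffices to show that a non-CM newform belongs to each of them.

No CM newform belongs to $\cc$. Indeed, its CM field would be ramified at some prime $p$, and its local component at $p$ would be invariant under a ramified quadratic twist. This is impossible for an unramified representation, and Lemma \ref{selftwistlemma} excludes it for $p \mid M$.

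It remains to prove that $n_k(\cc) > 0$. Let $r$ be the number of prime factors of $M$. Let $\Gamma = \PSL_2(\Z)$, with its usual generators $S$ and $U$ of orders $2$ and $3$, and let $T$ be the translation by $1$. Regard $\tau = \bigotimes_{p \mid M} \tau_{\theta_p}$ as a representation of $\Gamma$. As its character is real, \eqref{detect} and \eqref{vectorvalued} give $n_k(\cc) = \dim S_k(\Gamma,\tau)$. With $V = \tau \otimes \Sym^{k-2} \C^2$, the Eichler--Shimura isomorphism and the dimension formula for parabolic cohomology \cite[Chapter 8]{Shi} give
\[2 n_k(\cc) = \dim V - \dim V^S - \dim V^U - \dim V^T + 2 \dim V^{\Gamma}.\]

By the Chinese remainder theorem, the image of $T$ in $\prod_{p \mid M} \PGL_2(\F_p)$ generates the product of the unipotent subgroups. So $1$ is not an eigenvalue of $\tau(T)$, and hence $V^T = V^{\Gamma} = 0$. The elements $S$, $U$, and $U^2$ are nontrivial modulo each $p \mid M$, and their traces on $\Sym^{k-2} \C^2$ lie in $\{0,\pm 1\}$. Their traces on $V$ are thus at most $2^r$ in absolute value. It follows that
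\[\dim V^S \leq \frac{\dim V + 2^r}{2}, \qquad \dim V^U \leq \frac{\dim V + 2^{r+1}}{3},\]
and so
\[12 \, n_k(\cc) \geq (k-1) \prod_{p \mid M} (p-1) - 7 \cdot 2^r.\]
This is positive, since $M$ has a prime factor that is at least $17$.
\end{proof}

\section{Consequences and a Revised Conjecture}

\subsection{Simple Factors of $J_0(N)$}

The Jacobian $J_0(N)$ is isogenous over $\Q$ to a product of simple abelian varieties of dimensions $[\Q(f):\Q]$, where $f$ runs over newforms of weight $2$ and level dividing $N$. Serre \cite{Ser} proved that the largest of these dimensions tends to infinity with $N$. For squarefree $N$ and large weight $k$, the largest coefficient field is conjectured to have degree $\gg_{k,\varepsilon} N^{1-\varepsilon}$; see \cite[Conjecture 1]{BPR}. Theorem \ref{mainthm} shows that this cannot extend to all levels, in any weight. Since the genus of $X_0(N)$ is $\gg N$ for large $N$, the case $k = 2$ reads as follows.

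\begin{corollary}
There is an infinite sequence of levels $N$ along which every $\Q$-simple factor of $J_0(N)$ has dimension at most $(\dim J_0(N))^{1/2+o(1)}$.
\end{corollary}

\subsection{Multiplicativity}\label{multsect}

At square levels, the difference between $\Lambda(N)$ and the prediction of Conjecture \ref{DTconj} is that between the mean of a product and the product of the means.

\begin{proposition}
Let $M > 1$ be odd and squarefree, and let $L = L(M)$. Then
\[\Lambda(M^2) = \frac{1}{\varphi(L)} \sum_{a \in (\Z/L\Z)^{\times}} \prod_{p \mid M} F_p(a), \qquad F_p(a) = \frac{1}{2} \sum_{\alpha,\beta \in \{\pm 1\}} \gcd(a + \alpha, p + \beta) - 1.\]
The mean value of $F_p$ is $\Lambda(p^2) = d(p-1) + d(p+1) - 1$.
\end{proposition}

\begin{proof}
In a cyclic group of order $n$ coprime to $a$, the number of sets $\{x,x^{-1}\}$ preserved by $x \mapsto x^a$ is $(\gcd(a-1,n) + \gcd(a+1,n))/2$. We apply this with $n = p-1$ and $n = p+1$, remove the trivial $\chi$ and the two $\theta$ with $\theta^2 = 1$, and add the two special classes. This shows that $a$ fixes exactly $F_p(a)$ elements of $\CC(p^2)$, and Burnside's lemma gives the formula. For the last claim, the Galois orbits of characters of a cyclic group are indexed by their orders.
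\end{proof}

Conjecture \ref{DTconj} already fails at $N = 7^2 \cdot 17^2 = 14161$. The product of two orbits with abelian fields of definition $F_1$ and $F_2$ splits into $[F_1 \cap F_2 : \Q]$ orbits. Of the $7$ orbits in $\CC(7^2)$, six are defined over $\Q$, and the one with $\theta$ of order $8$ is defined over $\Q(\sqrt{2})$. Of the $10$ orbits in $\CC(17^2)$, exactly two have a field of definition containing $\sqrt{2}$, namely those with $\chi$ of order $8$ or $16$. So $\NCM(14161,k) \geq 72$ for large $k$, against the predicted value $70$.

If \eqref{DTvalue} is dropped, our results do not rule out multiplicativity by itself, because no upper bound for $\NCM(p^2)$ is known. They do show that it would force values far larger than those suggested by computation.

\begin{corollary}
If $\NCM(N) = \lim_{k \to \infty} \NCM(N,k)$ exists for every $N$ and is multiplicative, then $\NCM(p^2) \geq p/3$ for infinitely many primes $p$.
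\end{corollary}

\begin{proof}
Suppose otherwise, and take $M$ and $r$ as in the proof of Theorem \ref{mainthm}, with $X$ large. Then \eqref{squarelower} gives
\[L(M) \geq \prod_{p \mid M} \frac{3(p-3)}{2p} \geq \left(\frac{4}{3}\right)^r.\]
This contradicts \eqref{Lbound}, since $r \gg \log X / \log\log X$.
\end{proof}

\subsection{The Expected Number of Orbits}

The exponent $1/2$ in the first part of Theorem \ref{mainthm} is the most that local classes can give.

\begin{proposition}\label{maxorderprop}
We have that
\[\limsup_{N \to \infty} \frac{\log \Lambda(N)}{\log N} = \frac{1}{2}.\]
\end{proposition}

\begin{proof}
For the integers $M$ in the proof of Theorem \ref{mainthm}, we have that $\Lambda(M^2) \geq \prod_{p \mid M} (p+1) / L(M) = M^{1-o(1)}$.

For the upper bound, it suffices to show that $\# \CC(p^e) \ll p^{e/2}$, as then $\# \CC(N) \leq N^{1/2+o(1)}$. There are at most $p^{e/2}$ principal series classes and at most $8$ special classes. There are at most $7$ quadratic extensions $E$ of $\Q_p$. For each of them, the characters $\theta$ extending $\omega_E$ that induce a parameter of conductor $p^e$ have a fixed conductor exponent $a$, so their number is at most $[E^{\times} : \Q_p^{\times} U^a]$. This index is $(p+1)p^{a-1}$ with $a = e/2$ if $E$ is unramified, and $2p^{\lfloor a/2 \rfloor}$ with $a \leq e$ otherwise. Finally, irreducible parameters that are not induced occur only for $p = 2$, and only finitely many of them have trivial determinant.
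\end{proof}

We therefore propose the following replacement for Conjecture \ref{DTconj}. It reduces to the conjecture of Tsaknias for squarefree $N$, and it gives \eqref{DTvalue} for $N = p^2$.

\begin{conjecture}
For every $N$ and all sufficiently large even $k$, we have that $\NCM(N,k) = \Lambda(N)$.
\end{conjecture}

Theorem \ref{alllevelsthm} is the lower bound in this conjecture. The upper bound is open even for $N = 1$.

\end{document}
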